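\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket}

\title{For How Many Wave Functions Can One Experiment Detect a Collapse?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PPP}{\mathbb{P}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lmax}{\Lambda^{\max}_p}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
An unknown state in $\mathbb{C}^d$ collapses, with probability $p$, relative to a known orthonormal basis. On what fraction of the unit sphere can a single experiment tell whether this has happened more reliably than a blind guess? Cowan and Tumulka conjectured that the fraction never exceeds $1-(1-1/d)^{d-1}$. We prove the conjecture, and we find the exact maximum and an optimal experiment in every dimension for all $p\le 1/2$ and all $p\ge3/5$. With $s=p/(1-p)$, the maximum is $1-(1-s/d)^{d-1}$ in the first range and $\max_{2\le m\le d}(1-s/m)_+^{m-1}$ in the second. For $d\le3$ we find it for every $p$. We also show that beating the blind guess on more than half of the sphere requires $0.409<p<0.539$. The lower threshold is sharp, and the upper one is within $0.024$ of the truth.

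\medskip

Key words: collapse of the wave function; limitations to knowledge; random wave function; Gr\"unbaum's inequality; sums of exponential variables.
\end{abstract}

\section{Introduction}

Let $\ket1,\ldots,\ket d$ be an orthonormal basis of $\mathbb{C}^d$, $d\ge2$. A system starts in a unit vector $\psi$. With probability $0<p<1$ it collapses, in which case it ends up in $\ket i$ with probability $|\braket{i|\psi}|^2$. Alice knows $p$ and the basis, and she wants to learn from an experiment on the system whether it has collapsed. The question arises in the theory of Ghirardi, Rimini and Weber \cite{GRW}, where collapses are objective events, and equally when someone may have measured the system in her absence.

Cowan and Tumulka \cite{CT14} describe her experiment by the operator $0\le E\le I$ of the answer ``yes.'' Its \emph{reliability}, the probability of a correct answer, is
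\begin{equation}\label{eq:R}
R_{\psi,p}(E)=p\braket{\psi|\diag E|\psi}+(1-p)\braket{\psi|I-E|\psi},
\end{equation}
where $\diag E$ is the diagonal part of $E$. Blind guessing has reliability $\max(p,1-p)$. They found the best $E$ for known $\psi$, and showed that no $E$ beats blind guessing on average over the sphere. For unknown $\psi$ they asked for the largest possible value of
\[
\Lambda_p(E)=\text{the fraction of the unit sphere on which }R_{\psi,p}(E)>\max(p,1-p).
\]
We write $\Lmax=\sup_E\Lambda_p(E)$, and $s=p/(1-p)$ for the odds of a collapse.

The best results known to us are those of their sequel \cite{CT15}. It proves that $\Lmax\le4p(1-p)$ and that $\Lmax\le\frac12$ for $d=2$. It also treats some $E$ of special spectral type and gives examples with $\Lambda_p(E)>\frac12$. Both papers conjecture that
\begin{equation}\label{eq:conj}
\Lmax\le1-(1-1/d)^{d-1}.
\end{equation}
We prove \eqref{eq:conj} and obtain the following.
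\begin{itemize}
\item[(i)] For $p\le\frac12$ and every $d$, \ $\Lmax=1-(1-s/d)^{d-1}$.
\item[(ii)] For $p\ge\frac35$ and every $d$, \ $\Lmax=\max_{2\le m\le d}(1-s/m)_+^{m-1}$.
\item[(iii)] For $\frac12<p<\frac35$, we determine $\Lmax$ if $d\le3$ or if $p$ lies in an explicit neighborhood of $\frac12$. In the other cases we have only upper and lower bounds.
\item[(iv)] $\Lmax>\frac12$ is possible only if $\frac{\ln2}{1+\ln2}<p<\frac7{13}$. The interval obtained in \cite{CT14,CT15} was $0.146\lesssim p\lesssim0.854$.
\end{itemize}

Several of our ideas have precedents. The bare inequality \eqref{eq:conj} also follows from Gr\"unbaum's inequality \cite{Gr} (see Remark 1 in Sec.~\ref{sec:small}), whose relevance to complex Gaussian quadratic forms was noted in \cite{HLNZ}. The work in (i)--(iv) lies in the dependence on $p$. Varying two coefficients of a sum of gamma variables and then using unimodality is a method of \cite{BDHP,SB}. Rinott, Scarsini and Yu \cite{RSY} applied this method to the probability that one sum of exponential variables exceeds another, as the payoff of a zero-sum game. Finally, when $I-E$ has rank one, (ii) is the complex counterpart of a theorem of Bakirov and Sz\'ekely \cite{BS} on Student's statistic with unequal variances.

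In Sec.~\ref{sec:tools} we translate the problem into one about exponential variables. Sec.~\ref{sec:small} treats $p\le\frac12$, and Sec.~\ref{sec:large} treats $p>\frac12$. In Sec.~\ref{sec:half} we ask when Alice can succeed on more than half of the sphere.

\section{Mathematical Tools}\label{sec:tools}

\subsection{Reduction to Exponential Variables}

By \eqref{eq:R}, $R_{\psi,p}(E)-\max(p,1-p)=(1-p)\braket{\psi|A|\psi}$, where
\begin{equation}\label{eq:A}
A=\begin{cases}sD-E\quad\text{with }D=\diag E&\text{if }s\le1,\\
F-sD\quad\text{with }F=I-E,\ D=\diag F&\text{if }s>1.\end{cases}
\end{equation}
In both cases $\tr A\le0$. A uniform $\psi$ is a normalized complex Gaussian vector. Hence, as in \cite{CT15}, $\Lambda_p(E)=\Phi(\lambda)$, where $\lambda=(\lambda_u)$ is the list of eigenvalues of $A$ and
\[
\Phi(\lambda)=\PPP(W>0),\qquad W=\sum_u\lambda_uX_u .
\]
All variables $X_u,X,X',\ldots$ are independent and exponential with mean $1$.

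We denote the positive entries of a list by $a_1,\ldots,a_k$ and the negative ones by $-b_1,\ldots,-b_l$, and put $\alpha=\sum a_i$, $\beta=\sum b_j$. If $k=0$ then $\Phi=0$, so we always assume $k\ge1$. The function $\Phi$ is unchanged by rescaling the list and by deleting zeros. It is continuous away from the zero list and smooth where no entry vanishes. Conditioning on all variables but one gives
\begin{equation}\label{eq:one}
\Phi=1-\prod_i\Bigl(1+\frac{a_i}{b_1}\Bigr)^{-1}\ \text{ if }l=1,\qquad
\Phi=\prod_j\Bigl(1+\frac{b_j}{a_1}\Bigr)^{-1}\ \text{ if }k=1.
\end{equation}

\subsection{The Derivatives of $\Phi$}

Fix a list of nonzero numbers containing both signs. Let $f_{t_1\ldots t_r}$ be the density of $W+t_1X'_1+\dots+t_rX'_r$. As a convolution of log-concave densities it is log-concave, and it is positive on $\mathbb{R}$. Define
\[
g(t)=f_t(0)>0 .
\]
Square brackets denote divided differences, with $g[t,t]=g'(t)$. Put
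\[
\mathcal I(h)=\frac1{2\pi}\int_{\mathbb{R}}\frac{h(i\xi)\,d\xi}{\prod_u(1-i\xi\lambda_u)}.
\]
Fourier inversion gives, for nonzero $t,t'$,
\begin{equation}\label{eq:fourier}
g(t)=\mathcal I\Bigl(\frac1{1-tz}\Bigr),\qquad
g[t,t']=\mathcal I\Bigl(\frac z{(1-tz)(1-t'z)}\Bigr)=-f'_{tt'}(0).
\end{equation}

Differentiating $\Phi$ in $\lambda_u$ replaces the density $e^{-x}$ of $X_u$ by $xe^{-x}$, which is the density of $X_u+X'$, and evaluates the resulting density of $W$ at $0$. By \eqref{eq:fourier}, $\partial g(t)/\partial\lambda_u=g[\lambda_u,t]$. Therefore
\begin{equation}\label{eq:der}
\partial_u\Phi=g(\lambda_u),\qquad\partial_u\partial_v\Phi=(1+\delta_{uv})\,g[\lambda_u,\lambda_v].
\end{equation}
Since $\Phi$ is homogeneous of degree $0$, and $g$ is homogeneous of degree $-1$ in $(\lambda,t)$, Euler's relation yields
\begin{gather}
\sum_u\lambda_ug(\lambda_u)=0,\label{eq:E1}\\
g(t)+tg'(t)+\sum_u\lambda_u\,g[\lambda_u,t]=0\qquad(t\neq0).\label{eq:E2}
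\end{gather}

Part (a) of the next lemma is an instance of the Busemann-type convexity studied by Ball \cite{Ba}. We give a direct proof.

\begin{lemma}\label{lem:g}
Let $0<a<1$ and $b>0$.
\begin{itemize}
\item[(a)] The function $1/g$ is convex on $\mathbb{R}$.
\item[(b)] If $1$ is an entry of the list, then $(1-a)g(a)<(1+b)g(-b)$.
\item[(c)] If $g[1,a]\le0$, then $g'(1)+a^2g'(a)\le2a\,g[1,a]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take distinct nonzero $t_1,t_2,t_3$ and put $\eta_j=\mathcal I\bigl(z^j/\prod_i(1-t_iz)\bigr)=(-1)^jf^{(j)}_{t_1t_2t_3}(0)$ for $j=0,1,2$. Then
\begin{gather*}
g(t_2)=\eta_0-(t_1+t_3)\eta_1+t_1t_3\eta_2,\qquad g[t_1,t_2,t_3]=\eta_2,\\
g[t_1,t_2]=\eta_1-t_3\eta_2,\qquad g[t_2,t_3]=\eta_1-t_1\eta_2 .
\end{gather*}
Hence
\[
(1/g)[t_1,t_2,t_3]=\frac{g[t_1,t_2]\,g[t_2,t_3]-g(t_2)\,g[t_1,t_2,t_3]}{g(t_1)g(t_2)g(t_3)}
=\frac{\eta_1^2-\eta_0\eta_2}{g(t_1)g(t_2)g(t_3)},
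\]
which is nonnegative by log-concavity. Continuity takes care of $t=0$.

(b) Write $W=X-Z$ with $Z$ independent of $X$. Then $g(t)$ is the expectation of the density of $X+tX'$ evaluated at $Z$. For $t=a$ that density is $(e^{-z}-e^{-z/a})1_{z>0}/(1-a)$. For $t=-b$ it is at least $e^{-z}1_{z>0}/(1+b)$. Since $\PPP(Z>0)>0$, the claim follows.

(c) We have $\frac1{1-z}-\frac a{1-az}=\frac{1-a}{(1-z)(1-az)}$. Squaring, multiplying by $z$ and applying $\mathcal I$ gives
\[
g'(1)+a^2g'(a)-2a\,g[1,a]=-(1-a)^2f'_{1,1,a,a}(0).
\]
By hypothesis $f'_{1,a}(0)\ge0$. By log-concavity, $f'_{1,a}\ge0$ on all of $(-\infty,0]$. Thus $f'_{1,1,a,a}(0)=\EEE f'_{1,a}(-X-aX')\ge0$.
\end{proof}

The next lemma will show that certain maximizers have only one negative entry.

\begin{lemma}\label{lem:merge}
Let $\kappa\ge0$ and $l\ge2$. Suppose that $\Phi$ is locally maximal under those variations of $b_1,b_2$ that keep $b_1+b_2+\kappa b_1b_2$ fixed. Then
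\[
(1-\kappa a)\,g(a)\le(1+\kappa b_1)\,g(-b_1)\qquad\text{for all }a>0 .
\]
\end{lemma}

\begin{proof}
By stationarity and \eqref{eq:der}, $(1+\kappa b_j)g(-b_j)$ has the same value $1/c$ for $j=1,2$. So the convex function $H(t)=1/g(t)-c(1-\kappa t)$ vanishes at $-b_1$ and $-b_2$. The claim is that $H(a)\ge0$, and this is clear if $b_1\ne b_2$.

If $b_1=b_2=b$, use the variation $b_{1,2}=b\pm\tau+\frac{\kappa\tau^2}{2(1+\kappa b)}+O(\tau^3)$. By \eqref{eq:der} it changes $\Phi$ by
\[
\Bigl(g'(-b)-\frac{\kappa\,g(-b)}{1+\kappa b}\Bigr)\tau^2+o(\tau^2).
\]
The coefficient must be $\le0$, which means $H'(-b)\ge0$. Again $H(a)\ge0$.
\end{proof}

\section{The Case $p\le1/2$}\label{sec:small}

Let $P_m$ be the projection onto the span of $\ket1,\ldots,\ket m$, and let $\omega_m=m^{-1/2}(\ket1+\dots+\ket m)$.

\begin{prop}\label{prop:ratio}
If a list has at most $k$ positive entries and $\alpha\le t\beta$ with $0<t\le1$, then $\Phi\le1-(1+t/k)^{-k}$.
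\end{prop}

\begin{proof}
By monotonicity, continuity and scaling we may assume $\alpha=t<1$ and $\beta=1$. Maximize $\Phi$ over the compact set of such lists with at most $k$ positive and at most $l$ negative entries, and delete the zeros from a maximizer.

By \eqref{eq:der}, $g$ has one value $g_+$ at all positive entries and one value $g_-$ at all negative entries. By \eqref{eq:E1}, $g_-=tg_+<g_+$. Lemma~\ref{lem:merge} with $\kappa=0$ now shows that there is only one negative entry. So $\Phi=1-\prod(1+a_i)^{-1}$ by \eqref{eq:one}, and $\prod(1+a_i)\le(1+t/k)^k$ by the inequality of arithmetic and geometric means.
\end{proof}

\begin{theorem}\label{thm:small}
For $d\ge2$ and $0<p\le\frac12$,
\[
\Lmax=1-\Bigl(1-\frac sd\Bigr)^{d-1},
\]
and the maximum is attained at $E=\pr{\omega_d}$.
\end{theorem}

\begin{proof}
For $E=\pr{\omega_d}$, the example of \cite{CT15}, $A$ has the eigenvalue $s/d$ with multiplicity $d-1$ and the eigenvalue $s/d-1$. Then \eqref{eq:one} gives the stated value.

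Now take any $E\neq0$ and rescale it so that $\tr E=1$. By the Cauchy--Schwarz inequality,
\[
\braket{\psi|E|\psi}\le\Bigl(\sum_i|\psi_i|\sqrt{E_{ii}}\Bigr)^2\le d\braket{\psi|D|\psi}.
\]
Thus $s(D-E/d)$ is a positive operator. It dominates $A$, so $\alpha\le s(1-1/d)$. (This is also the bound $R\le1-p/d$ of \cite{CT14}, applied to the density matrix $E$.) Since $\beta=\alpha+1-s$, we obtain
\[
\frac\alpha\beta\le t:=\frac{s(d-1)}{d-s}\le1 .
\]
There are at most $d-1$ positive eigenvalues, and $1+t/(d-1)=(1-s/d)^{-1}$. Proposition~\ref{prop:ratio} completes the proof.
\end{proof}

\begin{corollary}
The conjecture \eqref{eq:conj} holds for all $d$ and $p$, with equality at $p=\frac12$.
\end{corollary}

\begin{proof}
Since $\tr A\le0$, Proposition~\ref{prop:ratio} applies with $t=1$ and $k=d-1$. Equality at $p=\frac12$ is Theorem~\ref{thm:small}.
\end{proof}

\noindent Remarks.
\begin{enumerate}
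\item Gr\"unbaum's inequality \cite{Gr} states that a closed half-space containing the centroid of an $n$-dimensional convex body contains at least the fraction $(n/(n+1))^n$ of its volume. In an eigenbasis of $A$, the numbers $|\psi_u|^2$ are uniformly distributed on a $(d-1)$-dimensional simplex. This gives the case $t=1$, $k=d-1$ of Proposition~\ref{prop:ratio}, and hence a second proof of \eqref{eq:conj}.

\item Proposition~\ref{prop:ratio} also covers the degenerate and unsharp collapses mentioned in \cite{CT14}. For these, $\diag E$ is replaced by $\sum_iQ_iEQ_i$, where $Q_i\ge0$ and $\sum Q_i^2=I$. This map is positive, unital and trace preserving. So $\alpha\le s\tr E$ if $s\le1$, and $\alpha\le\tr F$ if $s>1$. In both cases $\alpha/\beta\le r:=\min(s,1/s)$, and therefore
\[
\Lambda_p(E)\le1-\Bigl(1+\frac r{d-1}\Bigr)^{-(d-1)}<1-e^{-r}.
\]
\end{enumerate}

\section{The Case $p>1/2$}\label{sec:large}

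From now on $s>1$ and $A=F-sD$. We put
\[
\eps=s-1,\qquad\kappa=\eps/s\in(0,1).
\]

\subsection{Optimal Experiments}

Two families of experiments compete. For $2\le m\le d$, the choice $F=\pr{\omega_m}$ gives the nonzero eigenvalues $1-s/m$ (once) and $-s/m$ ($m-1$ times). The choice $F=P_m-\pr{\omega_m}$ gives $1-\xi$ ($m-1$ times) and $-\xi$ (once), where $\xi=s(m-1)/m$. By \eqref{eq:one}, the respective values of $\Lambda_p$ are
\[
B_m=\Bigl(1-\frac sm\Bigr)_+^{m-1},\qquad C_m=\Bigl[1-\Bigl(\frac{s(m-1)}m\Bigr)^{m-1}\Bigr]_+ ,
\]
where $x_+=\max(x,0)$. For $d\geq 3$ let
\[
s_d=\frac d{d-1}\Bigl(\frac{d-2}{d-1}\Bigr)^{(d-2)/(d-1)}.
\]
We have $s_d>1$ because $(1-1/d)^{d-1}$ is strictly decreasing in $d$.

\begin{theorem}\label{thm:large}
For all $d\ge2$ and $p\ge\frac35$,
\begin{equation}\label{eq:large}
\Lmax=\max_{2\le m\le d}B_m .
\end{equation}
For $\frac12<p<\frac35$,
\begin{equation}\label{eq:middle}
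\Lmax\ge\max_{2\le m\le d}\max(B_m,C_m),
\end{equation}
with equality if $d\le3$ or if $s\le s_d$.
\end{theorem}

The proof occupies the next three subsections. We replace the set of spectra of $A$ by a larger set, described by a single inequality, and locate the maximum of $\Phi$ on that set.

\subsection{A Constraint on the Spectrum}

\begin{prop}\label{prop:spec}
Rescale $F$ so that the largest eigenvalue of $A$ is $1$. Then
\begin{equation}\label{eq:spec}
s\alpha\le\sum_j\frac{b_j}{1+\kappa b_j}.
\end{equation}
\end{prop}

\begin{proof}
Let $G=(\kappa^{-1}I+sD)^{-1}$. Then $G\le\kappa I$. Since $F\ge0$, we have $0<\kappa^{-1}I-A\le\kappa^{-1}I+sD$, and so also $G\le(\kappa^{-1}I-A)^{-1}$.

The matrix $G$ is diagonal, while $A+\eps D=F-D$ has zero diagonal. Hence $\tr[(A+\eps D)G]=0$. As $\eps DG=\kappa I-G$, this says
\[
\kappa d=\tr[(I-A)G].
\]
Evaluate the trace in an eigenbasis of $A$. An eigenvalue $\lambda_u\in[0,1]$ contributes at most $\kappa(1-\lambda_u)$. An eigenvalue $-b$ contributes at most
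\[
\frac{1+b}{\kappa^{-1}+b}=\kappa+\frac\kappa s\,\frac b{1+\kappa b}.
\]
Summing gives \eqref{eq:spec}.
\end{proof}

It is convenient to use the variables $y_j=\kappa b_j/(1+\kappa b_j)\in[0,1)$. Then \eqref{eq:spec} reads $\sum y_j\ge\eps\alpha$, and
\begin{equation}\label{eq:y}
b_j=\frac{sy_j}{\eps(1-y_j)},\qquad1+b_j=\frac{\eps+y_j}{\eps(1-y_j)}.
\end{equation}

\subsection{One Positive or One Negative Eigenvalue}

\begin{prop}\label{prop:k1}
If a list $(1,-b_1,\ldots,-b_l)$ with $l\le d-1$ satisfies \eqref{eq:spec}, then $\Phi\le\max_{2\le m\le d}B_m$.
\end{prop}

\begin{proof}
By \eqref{eq:one} we must minimize $\prod(1+b_j)$, and we may assume $\sum y_j=\eps$. The product tends to infinity if some $y_j\to1$, so a minimizer exists. Choose one with the fewest nonzero $y_j$.

Suppose that $y_1\ne y_2$ are both nonzero. With $\sigma=y_1+y_2$ and $q=y_1y_2$,
\[
(1+b_1)(1+b_2)=\frac{\eps^2+\eps\sigma+q}{\eps^2(1-\sigma+q)}.
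\]
At fixed $\sigma$ we can vary $q$ in both directions. A fractional linear function with a local minimum is constant, so $1-\sigma=\eps^2+\eps\sigma>0$. Then the pair $(\sigma,0)$ does as well as $(y_1,y_2)$, contrary to our choice.

Hence the nonzero $y_j$ are equal. If there are $m-1$ of them, then $y_j=\eps/(m-1)$ and $1+b_j=m/(m-s)$, so $\Phi=B_m$.
\end{proof}

\begin{prop}\label{prop:l1}
If $A$ has exactly one negative eigenvalue, then $\Lambda_p(E)\le\max_{2\le m\le d}C_m$.
\end{prop}

\begin{proof}
If $F_{ii}=0$, then the $i$-th row and column of $F$ and $A$ vanish, and we delete them. So we may assume $D>0$, in some dimension $n$ with $k+1\le n\le d$. Rescale so that the negative eigenvalue is $-1$, with unit eigenvector $v$. Let $u_1,\ldots,u_k$ be orthonormal eigenvectors for $a_1,\ldots,a_k$, and put $\delta_i=\braket{u_i|D|u_i}$.

We have $\eps\tr D=-\tr A=1-\alpha$, and $s\braket{v|D|v}\ge1$ because $F\ge0$. Hence
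\begin{equation}\label{eq:first}
\eps\sum_i\delta_i\le1-\alpha-\eps/s=1/s-\alpha .
\end{equation}
The matrix $K=D^{-1/2}AD^{-1/2}$ has trace $-\eps n$. It has exactly one negative eigenvalue, which is at least $-s$. So its positive eigenvalues sum to at most $s-\eps n\le1-\eps k$.

Let $U$ be the matrix with columns $u_i$, and let $D_+=U^*DU$. Then $Y=D^{1/2}UD_+^{-1/2}$ is an isometry, and therefore
\begin{equation}\label{eq:second}
1-\eps k\ge\tr(Y^*KY)=\sum_ia_i\,(D_+^{-1})_{ii}\ge\sum_i\frac{a_i}{\delta_i}.
\end{equation}
Put $x_i=\sqrt{a_i}$ and $c=\eps/(1-\eps k)>0$. By Cauchy--Schwarz, \eqref{eq:first} and \eqref{eq:second} imply
\begin{equation}\label{eq:ellipsoid}
\sum_ix_i^2+c\Bigl(\sum_ix_i\Bigr)^2\le\frac1s .
\end{equation}

In view of \eqref{eq:one}, we maximize $\prod(1+x_i^2)$ over all $x_i\ge0$ satisfying \eqref{eq:ellipsoid}. Suppose that a maximizer has nonzero entries $x_1\ne x_2$. Fix the other entries, call their sum $S$, and fix the left side of \eqref{eq:ellipsoid}. Then $\sigma=x_1+x_2$ is a free local parameter. The product $q=x_1x_2$ satisfies $dq/d\sigma=\sigma+c(\sigma+S)>0$, and
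\[
\frac d{d\sigma}(1+x_1^2)(1+x_2^2)=2(\sigma+S)\Bigl[q\Bigl(c+\frac\sigma{\sigma+S}\Bigr)-c\Bigr].
\]
The square bracket is strictly increasing in $\sigma$, so there is no local maximum. Thus the nonzero $x_i$ of a maximizer are equal.

Suppose there are $j\le k$ of them. Since $c\ge\eps/(1-\eps j)$, \eqref{eq:ellipsoid} gives $x_i^2\le(1-\eps j)/(sj)$. That is, $1+x_i^2\le(j+1)/(sj)$, and so $\Lambda_p(E)\le C_{j+1}$.
\end{proof}

\subsection{The General Spectrum}\label{sec:general}

Let $\chi$ be one of the two strictly concave increasing functions
\[
\chi_1(b)=\frac b{1+\kappa b},\qquad\chi_2(b)=\frac{\ln(1+\kappa b)}\kappa\ \ge\chi_1(b).
\]
Call a list $(1,a_2,\ldots,a_k,-b_1,\ldots,-b_l)$ with $k+l\le d$ and $a_i,b_j\ge0$ \emph{$\chi$-admissible} if $s\alpha\le\sum\chi(b_j)$, where $\alpha=1+\sum_{i\ge2}a_i$. By Proposition~\ref{prop:spec}, the rescaled spectrum of $A$ is admissible for both functions.

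On admissible lists, $\Phi\le\alpha/\max b_j$, which tends to $0$ as $\max b_j\to\infty$. So $\Phi$ attains its maximum whenever an admissible list exists. We always delete the zeros from a maximizer.

\begin{lemma}\label{lem:kkt}
A maximizer satisfies $s\alpha=\sum\chi(b_j)$. If $k\ge2$, then $a_i<1$ for $i\ge2$ and, after dividing $g$ by a positive constant,
\begin{equation}\label{eq:kkt}
g(a_i)=1\quad(i\ge2),\qquad g(-b_j)=\chi'(b_j)/s,\qquad g(1)=1-\rho,
\end{equation}
where $\rho=s^{-1}\sum_j\bigl(\chi(b_j)-b_j\chi'(b_j)\bigr)$ lies in $(0,1)$.
\end{lemma}

\begin{proof}
The constraint is tight because $\Phi$ is strictly decreasing in each $b_j$. The first two relations in \eqref{eq:kkt} are the Lagrange conditions, and the third then follows from \eqref{eq:E1}. Strict concavity gives $\rho>0$, and $g(1)>0$ gives $\rho<1$. In particular $a_i\ne1$ for $i\geq2$.

If $a_i>1$, divide the list by $a_i$. Since $\chi(b/a_i)>\chi(b)/a_i$, this produces a maximizer for which the constraint is not tight, which is impossible.
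\end{proof}

\begin{prop}\label{prop:main}
If $s\ge\frac32$, then every maximizer of $\Phi$ among the $\chi_1$-admissible lists has $k=1$.
\end{prop}

\begin{proof}
Suppose that $k\ge2$, and write $a=a_2$ and $\gamma_j=g(-b_j)$. In the variables \eqref{eq:y}, Lemma~\ref{lem:kkt} says
\[
\sum_jy_j=\eps\alpha,\qquad\sum_jy_j^2=\eps\rho,\qquad\gamma_j=\frac{(1-y_j)^2}s .
\]
We show that $a>\frac14$ and then that $a<\frac14$.

By Lemma~\ref{lem:g}(b),
\begin{equation}\label{eq:quarter}
1-a<(1+b_j)\gamma_j=\frac{(1-y_j)(\eps+y_j)}{s\eps}\le\frac s{4\eps}\le\frac34 .
\end{equation}
So $a>\frac14$.

For the opposite inequality we bound $T_1+aT_a$ from both sides, where
\[
T_1=\sum_j\frac{b_j(1-\rho-\gamma_j)}{1+b_j},\qquad T_a=\sum_j\frac{b_j(1-\gamma_j)}{a+b_j}.
\]

\emph{Upper bound.} By \eqref{eq:kkt}, $g[a_i,1]=-\rho/(1-a_i)\le-\rho$ for $i\ge2$. Moreover $g[a_i,a]\le0$ for $i\ge3$. Indeed, this quantity vanishes if $a_i\ne a$. If $a_i=a$, then the admissible variation $a\pm\tau$ of the two entries changes $\Phi$ by a positive multiple of $g'(a)\tau^2$, up to higher order, so $g'(a)\le0$. Hence \eqref{eq:E2}, taken at $t=1$ and at $t=a$, gives
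\begin{align*}
T_1&\le1-\rho+2g'(1)+a\,g[1,a]-\rho(\alpha-1-a),\\
T_a&\le1+2ag'(a)+g[1,a].
\end{align*}
Lemma~\ref{lem:g}(c) eliminates the two derivatives:
\begin{equation}\label{eq:upper}
T_1+aT_a\le1+a-\rho\Bigl(\alpha-a+\frac{6a}{1-a}\Bigr).
\end{equation}

\emph{Lower bound.} Let $J=\sum_jy_j^2/(\eps+y_j)$. From \eqref{eq:y} one computes
\[
\sum_j\frac{b_j}{1+b_j}=s\alpha-\frac s\eps J,\qquad
\sum_jb_j\gamma_j=\alpha-\rho,\qquad
\sum_j\frac{b_j(1-\gamma_j)}{1+b_j}=\eps\alpha+sJ-\eps\rho .
\]
The first and third of these give
\[
T_1\ge\eps\alpha+sJ-\eps\rho-\rho s\alpha .
\]
The first inequality in \eqref{eq:quarter} is equivalent to $\frac{a(1-\gamma_j)}{a+b_j}>\frac1{1+b_j}-\gamma_j$. Multiplying by $b_j$ and summing,
\[
aT_a\ge\eps\alpha+\rho-\frac s\eps J .
\]
Together,
\[
T_1+aT_a\ge2\eps\alpha-\rho s\alpha+(\eps-1)\Bigl(\frac s\eps J-\rho\Bigr).
\]
Since $\eps\le\eps+y_j\le s$, we have $0\le\frac s\eps J-\rho\le\rho/\eps$. As $\eps\ge\frac12$, the last term is therefore at least $-\rho$.

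Comparing with \eqref{eq:upper} gives
\[
(2-\rho)\,\eps\alpha\le1+a-\rho\Bigl(\frac{6a}{1-a}-1-a\Bigr).
\]
Now insert $\eps\alpha\ge(1+a)/2$, cancel $1+a$, and divide by $\rho>0$. The result is $\frac{6a}{1-a}\le\frac32(1+a)$, that is, $4a\le1-a^2$. So $a<\frac14$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The two families of experiments give the lower bounds. If $p\ge\frac35$, then $s\ge\frac32$, and Propositions~\ref{prop:spec}, \ref{prop:main} and \ref{prop:k1} give the upper bound in \eqref{eq:large}.

If $d\le3$, then $k=1$ or $l=1$, and Propositions~\ref{prop:spec}--\ref{prop:l1} give equality in \eqref{eq:middle}.

Finally, let $d\geq4$ and $s\le s_d$. The case $l=1$ is covered by Proposition~\ref{prop:l1}. If $l\ge2$, then $k\le d-2$, and Proposition~\ref{prop:ratio} with $t=1$ gives
\[
\Lambda_p(E)\le1-\Bigl(\frac{d-2}{d-1}\Bigr)^{d-2}\le C_d .\qedhere
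\]
\end{proof}

\noindent Remarks.
\begin{enumerate}
\item For $p\ge\frac23$ the best choice in \eqref{eq:large} is $m=d$, so that $\Lmax=(1-s/d)_+^{d-1}$. Indeed, with $z=s/m<1$ and $s\ge2$,
\[
\frac{d}{dm}\ln B_m=\ln(1-z)+\frac{z-z^2/s}{1-z}\ge\sum_{n\ge2}\Bigl(\frac12-\frac1n\Bigr)z^n\ge0 .
\]
This formula vanishes exactly when $p\ge d/(d+1)$, the threshold found in \cite{CT14}.

\item For $\frac35\le p<\frac23$, the expansion $\ln B_m=-s+\frac{s(2-s)}{2m}+O(m^{-2})$ shows that the best $m$ stays bounded as $d\to\infty$. In a large Hilbert space, Alice then does best by testing for a superposition of a fixed number of basis vectors.

\item For $d=3$ the full answer is
\[
\Lmax=\begin{cases}
1-(1-s/3)^2&\text{if }0<s\le1,\\
1-4s^2/9&\text{if }1\le s\le9/8,\\
1-s/2&\text{if }9/8\le s\le3/2,\\
(1-s/3)_+^2&\text{if }s\ge3/2.
\end{cases}
\]
\end{enumerate}

\subsection{A Bound for the Remaining Cases}

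The weaker constraint given by $\chi_2$ can be handled for every $s>1$.

\begin{theorem}\label{thm:bound}
For all $d$ and all $p>\frac12$,
\[
\Lmax\le1-\exp\Bigl(-\sup_{x>0}\Psi_s(x)\Bigr),\qquad
\Psi_s(x)=\ln(1+x)-x+\frac x\eps\ln\Bigl(1+\frac\kappa x\Bigr).
\]
\end{theorem}

\begin{proof}
Take a maximizer of $\Phi$ among the $\chi_2$-admissible lists, and suppose that $l\ge2$. The constraint depends on $b_1,b_2$ only through $b_1+b_2+\kappa b_1b_2$.

If $k=1$, replace $b_1$ and $b_2$ by that single number. This increases $\Phi$, by \eqref{eq:one} and $\kappa<1$. If $k\ge2$, then \eqref{eq:kkt} gives $g(a_2)=1$ and $(1+\kappa b_1)g(-b_1)=1/s$. Lemma~\ref{lem:merge} then yields $1-\kappa a_2\le1/s$, that is, $a_2\ge1$, contrary to Lemma~\ref{lem:kkt}.

Hence $l=1$. With $x=1/b_1$ we have $\alpha=\eps^{-1}\ln(1+\kappa/x)$, and \eqref{eq:one} gives
\[
-\ln(1-\Phi)=\ln(1+x)+\sum_{i\ge2}\ln(1+a_ix)\le\ln(1+x)+(\alpha-1)x=\Psi_s(x).\qedhere
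\]
\end{proof}

\section{Success on More Than Half of the Sphere}\label{sec:half}

Cowan and Tumulka regard an experiment as potentially useful for unknown $\psi$ only if $\Lambda_p(E)>\frac12$. This can happen only in a narrow range of $p$.

\begin{corollary}
Let $p_0=\frac{\ln2}{1+\ln2}\approx0.409$. If $p\le p_0$ or $p\ge\frac7{13}\approx0.538$, then $\Lmax\le\frac12$ in every dimension. If $p_0<p<9-6\sqrt2\approx0.515$, then $\Lmax>\frac12$ in all sufficiently large dimensions.
\end{corollary}

\begin{proof}
For $s\le1$ we have
\[
(1-s/d)^{d-1}=\Bigl(1+\frac s{d-s}\Bigr)^{-(d-1)}\ge e^{-s},
\]
and the left side tends to $e^{-s}$ as $d\to\infty$. So Theorem~\ref{thm:small} settles the case $p\le\frac12$. For $\frac12<p<9-6\sqrt2$, we have $C_3=1-4s^2/9>\frac12$.

For $s>1$ the operator $F-sD$ decreases with $s$, so it remains to treat $p=\frac7{13}$, where $s=\frac76$. The function $\Psi_{7/6}$ is concave, and
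\begin{gather*}
\Psi_{7/6}(\tfrac25)=\ln\tfrac75-\tfrac25+\tfrac{12}5\ln\tfrac{19}{14}<0.670,\\
\Psi_{7/6}'(\tfrac25)=-\tfrac27+6\bigl(\ln\tfrac{19}{14}-\tfrac5{19}\bigr)\in(-0.033,0).
\end{gather*}
The tangent line at $\frac25$ therefore gives $\sup\Psi_{7/6}<0.684<\ln2$. Now apply Theorem~\ref{thm:bound}.
\end{proof}

We have not determined $\Lmax$ when $d\ge4$ and $s_d<s<\frac32$. We conjecture that equality holds in \eqref{eq:middle} there as well. By Propositions~\ref{prop:spec}--\ref{prop:l1}, in any counterexample $A$ would have at least two eigenvalues of each sign.

\end{document}
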